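\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{D_{\kern-1pt a}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F_{\nu,a}}
\newcommand{\Test}{\mathcal C}
\newcommand{\acrit}{\mathsf a}

\begin{document}
\title{\textbf{A short proof of the Hardy inequality for\\ 2d magnetic Dirac-Coulomb operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolbeault, Esteban and Loss determined the critical Aharonov-Bohm flux for the Hardy inequality attached to the planar Dirac-Coulomb operator. We give a short proof of their theorem, including the critical case and the sharp range of the spectral parameter. One elementary estimate handles all angular modes, so that no reduction to radial functions is needed. From the same estimate we derive their results on self-adjointness and on the ground state energy.
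\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

A thin solenoid with flux $2\pi a$ shifts the angular momentum of a planar particle by $a$. Without spin, this shift produces the Hardy inequality of Laptev and Weidl~\cite{LW}. For a Dirac particle the angular momenta are half-integers. The shift brings one of them closer to zero, and the particle becomes less stable against a Coulomb attraction. Dolbeault, Esteban and Loss~\cite{DEL} found the exact threshold, called the \emph{critical magnetic field}, by means of a sharp \emph{Hardy inequality}. Our aim is to obtain their result directly from the distance of the shifted angular momenta to zero.

\medskip Let $(\rho,\theta)$ be polar coordinates on $\Omega:=\R^2\setminus\{0\}$ and let $\Test:=C_{\rm c}^\infty(\Omega,\C)$. Distributions are always taken on $\Omega$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. For $a\in\R$, the operators
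\[
\D:=-\,i\,e^{-i\theta}\Big(\partial_\rho-\frac i\rho\,\partial_\theta-\frac a\rho\Big)\,,\qquad
\D^*:=-\,i\,e^{i\theta}\Big(\partial_\rho+\frac i\rho\,\partial_\theta+\frac a\rho\Big)
\]
are formal adjoints of each other. Given $\nu>0$, the \emph{magnetic Dirac-Coulomb operator} is
\[
H_{\nu,a}:=\begin{pmatrix}1-\nu/\rho&\D\\ \D^*&-1-\nu/\rho\end{pmatrix}.
\]
For $\lambda>-1$, the Schur complement of the lower diagonal entry of $H_{\nu,a}-\lambda$ has the quadratic form
\[
\Q_\lambda(\varphi):=\int_{\R^2}\bigg(\frac{|\D^*\varphi|^2}{w_\lambda}+\Big(1-\lambda-\frac\nu\rho\Big)|\varphi|^2\bigg)dx\,,\qquad w_\lambda:=1+\lambda+\frac\nu\rho\,.
\]
The Hardy inequality in question is
\begin{equation}\label{Hardy}
\Q_\lambda(\varphi)\ge0\quad\forall\,\varphi\in\Test\,.
\end{equation}
As in~\cite{DEL}, the critical field $\acrit(\nu)$ is the supremum of the numbers $b>0$ for which there is a $\lambda\in(-1,1)$ such that~\eqref{Hardy} holds for all $a\in[0,b)$. Throughout, we write
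\[
c:=\frac12-a\qquad\mbox{and, if }\nu\le c\,,\qquad\lambda_{\nu,a}:=\sqrt{1-\nu^2/c^2}\,.
\]
The main theorem is~\cite[Theorem~1.1]{DEL}.

\begin{thm}[Hardy inequality and critical field]\label{Thm:Hardy}
Let $0<\nu<1/2$. Then $\acrit(\nu)=1/2-\nu$. Moreover,~\eqref{Hardy} is valid whenever $0\le a\le\acrit(\nu)$ and $-1<\lambda\le\lambda_{\nu,a}$.
\end{thm}

We also prove its two consequences for the operator, which are~\cite[Theorems~1.2 and~1.3]{DEL}. Let $X_a$ be the space of all $\varphi\in L^2(\R^2)\cap H^1_{\rm loc}(\Omega)$ such that
\[
\|\varphi\|_{X_a}^2:=\int_{\R^2}\Big(\frac\rho{1+\rho}\,|\D^*\varphi|^2+|\varphi|^2\Big)\,dx<\infty\,.
\]

\begin{thm}[Self-adjointness]\label{Thm:SA}
Let $0<\nu\le1/2$ and $0\le a\le1/2-\nu$. The forms $\Q_\lambda$ on $\Test$, with $\lambda\in(-1,1)$, are bounded from below and closable, and their closures have a common domain $\F$. The operator $H_{\nu,a}$ is self-adjoint on
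\[
\mathcal D_{\nu,a}:=\big\{\psi=(\varphi,\chi)^\top\in\F\times L^2(\R^2)\,:\,H_{\nu,a}\,\psi\in L^2(\R^2,\C^2)\big\}\,.
\]
If $a<1/2-\nu$, then $\F=X_a$, a space which is independent of $\nu$.
\end{thm}

\begin{thm}[Ground state energy]\label{Thm:GS}
Under the assumptions of Theorem~\ref{Thm:SA}, the smallest eigenvalue of $H_{\nu,a}$ in $(-1,1)$ is $\lambda_{\nu,a}$, and~\eqref{Hardy} fails for every $\lambda>\lambda_{\nu,a}$.
\end{thm}

All three theorems rest on an inequality in which neither $\nu$ nor $\lambda$ appears.

\begin{lem}[Hardy inequality with a free weight]\label{Lem:W}
Let $a\in\R$ and $\delta(a):=\min_{\ell\in\Z}|\ell+\frac12-a|$. For every positive, continuous, radial function $W$ on $\Omega$,
\begin{equation}\label{W}
\int_{\R^2}\bigg(\frac{|\D^*\varphi|^2}W+W\,|\varphi|^2\bigg)dx\ge2\,\delta(a)\int_{\R^2}\frac{|\varphi|^2}\rho\,dx\quad\forall\,\varphi\in\Test\,.
\end{equation}
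\end{lem}

The lemma follows from Parseval's formula, the identity $\operatorname{Re}\int u'\,\bar u=0$, and the inequality $2\,x\,y\le x^2/W+W\,y^2$. Inequality~\eqref{Hardy} is obtained by taking for $W$ a constant multiple of $w_\lambda$.

For comparison, the proof in~\cite{DEL} starts with an Aharonov-Casher transformation and a nonlinear minimization problem. It then shows that the radial mode is the lowest one, through an integration by parts which differentiates the weight and a study of the signs of the resulting terms. Finally the radial problem is rescaled and settled by a separate one-dimensional inequality. Here the modes are never compared with one another, the weight is never differentiated, and there is no minimization problem or rescaling.

\medskip We now describe the earlier work on which this note draws. The three-dimensional analogue of~\eqref{Hardy}, without magnetic field, was deduced from a min-max principle in~\cite{DES} and proved directly in~\cite{DELV}. For the planar case with $a=0$, see~\cite{Mu,ELS}. The closest antecedents of Lemma~\ref{Lem:W} are the three-dimensional estimates of Dolbeault, Duoandikoetxea, Esteban and Vega~\cite{DDEV} and their two-weight version by Arrizabalaga~\cite[Theorem~2.2]{Ar}. The idea of inserting the weight by the Cauchy-Schwarz inequality in each angular sector is theirs. They deal with general radial potentials, and construct multipliers by solving differential equations, separately for the positive and the negative sectors. For Coulomb potentials these multipliers are constants. The point of this note is that the planar counterpart of that special case needs no construction at all, and already contains~\eqref{Hardy} in the whole sharp range of $a$ and $\lambda$. On radial functions, our estimate amounts to the square completed in~\cite[Lemma~3.1]{DEL}. A related square, which gives an inequality for four-component spinors, is used in~\cite{CPV}.

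For Theorem~\ref{Thm:SA} we follow the method of Esteban and Loss~\cite{EL1,EL2}, revisited in~\cite{Ar,SST,DES2}, and we compare the forms $\Q_\lambda$ as in~\cite[Lemma~2.1]{DES}. Writing the resolvent in the classical Frobenius-Schur form keeps the argument short enough to be given in full. No result of these papers, or of~\cite{DEL}, is assumed below.

\medskip Lemma~\ref{Lem:W} is proved in Section~\ref{Sec:W} and Theorem~\ref{Thm:Hardy} in Section~\ref{Sec:Critical}. Section~\ref{Sec:Operator} contains the proofs of Theorems~\ref{Thm:SA} and~\ref{Thm:GS}. A density statement, needed only to identify $\F$ with $X_a$, is postponed to Appendix~\ref{Sec:Appendix}.

\section{A Hardy-like inequality with a free weight}\label{Sec:W}

We expand $\varphi\in\Test$ in angular modes, with coefficients $u_\ell\in C_{\rm c}^\infty((0,\infty))$. With $k_\ell:=\ell+\frac12-a$,
\begin{equation}\label{Fourier}
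\varphi=\frac1{\sqrt{2\pi\rho}}\sum_{\ell\in\Z}u_\ell(\rho)\,e^{i\ell\theta}\,,\qquad
\D^*\varphi=\frac{-\,i}{\sqrt{2\pi\rho}}\sum_{\ell\in\Z}\Big(u_\ell'-\frac{k_\ell}\rho\,u_\ell\Big)\,e^{i(\ell+1)\theta}\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lem:W}]
Let $k\in\R$ and $u\in C_{\rm c}^\infty((0,\infty))$. Since $\operatorname{Re}\int_0^\infty u'\,\bar u\,d\rho=0$,
\[
2\,|k|\int_0^\infty\frac{|u|^2}\rho\,d\rho
=2\,\bigg|\operatorname{Re}\int_0^\infty\Big(u'-\frac k\rho\,u\Big)\,\bar u\,d\rho\,\bigg|
\le\int_0^\infty\bigg(\frac1W\,\Big|u'-\frac k\rho\,u\Big|^2+W\,|u|^2\bigg)d\rho\,.
\]
Take $(k,u)=(k_\ell,u_\ell)$, use $|k_\ell|\ge\delta(a)$, and sum over $\ell$ by Parseval's formula.
\end{proof}

\section{The critical magnetic field}\label{Sec:Critical}

\begin{proof}[Proof of Theorem~\ref{Thm:Hardy}]
Let $0\le a<1/2$, so that $\delta(a)=k_0=c>0$.

\smallskip\noindent$\rhd$ \emph{The inequality holds if $\nu\le c$.} Write $\nu=c\,\sin\alpha$ with $\alpha\in(0,\pi/2]$, so that $\lambda_{\nu,a}=\cos\alpha$, and set $\mu:=\tan(\alpha/2)\in(0,1]$. The half-angle formulas read $2\,c\,\mu=(1+\mu^2)\,\nu$ and $1-\mu^2=(1+\mu^2)\,\lambda_{\nu,a}$. Hence
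\begin{equation}\label{algebra}
1-\lambda-\frac\nu\rho=\mu^2\,w_\lambda-\frac{2\,c\,\mu}\rho+(1+\mu^2)\,(\lambda_{\nu,a}-\lambda)\,.
\end{equation}
Therefore~\eqref{W} with $W=\mu\,w_\lambda$, once multiplied by $\mu$, is exactly the inequality
\begin{equation}\label{gap}
\Q_\lambda(\varphi)\ge(1+\mu^2)\,(\lambda_{\nu,a}-\lambda)\,\|\varphi\|^2\quad\forall\,\varphi\in\Test\,,\ \forall\,\lambda>-1\,.
\end{equation}
This gives~\eqref{Hardy} for $-1<\lambda\le\lambda_{\nu,a}$.

\smallskip\noindent$\rhd$ \emph{The inequality fails for every $\lambda>-1$ if $\nu>c$.} Fix a nonzero $f\in C_{\rm c}^\infty((-\infty,0))$ and, for $\epsilon>0$, let $\varphi_\epsilon:=(2\pi\rho)^{-1/2}f(\epsilon\log\rho)\in\Test$. This function is supported in the unit disc, so $\|\varphi_\epsilon\|\le\|f\|_\infty$. Using $w_\lambda\ge\nu/\rho$ and the variable $s=\epsilon\log\rho$, we get from~\eqref{Fourier}
\[
\Q_\lambda(\varphi_\epsilon)\le\frac1{\nu\,\epsilon}\int_\R\big(|\epsilon\,f'-c\,f|^2-\nu^2\,|f|^2\big)\,ds+2\,\|f\|_\infty^2\,.
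\]
As $\epsilon\to0$, the integral tends to $(c^2-\nu^2)\int_\R|f|^2\,ds<0$, and so $\Q_\lambda(\varphi_\epsilon)\to-\infty$.

\smallskip Thus the single value $\lambda=0$ works for all $a\in[0,1/2-\nu]$, while no $\lambda$ works for any $a\in(1/2-\nu,1/2)$. This proves that $\acrit(\nu)=1/2-\nu$.
\end{proof}

The argument also applies to an arbitrary flux $a\in\R$. With $W=w_0$, Lemma~\ref{Lem:W} reads
\begin{equation}\label{Coulomb}
\Q_0(\varphi)\ge2\,\big(\delta(a)-\nu\big)\int_{\R^2}\frac{|\varphi|^2}\rho\,dx\quad\forall\,\varphi\in\Test\,.
\end{equation}
On the other hand, using $e^{i\ell\theta}\varphi_\epsilon$ as a test function replaces $c$ by $k_\ell$ in the second part of the proof. Hence~\eqref{Hardy} holds for some $\lambda\in(-1,1)$ if and only if $\nu\le\delta(a)$.

\section{The magnetic Dirac-Coulomb operator and its ground state}\label{Sec:Operator}

In this section $a\ge0$ and $0<\nu\le c$. We keep the notation $\alpha$, $\mu$ of Section~\ref{Sec:Critical}. The derivation of~\eqref{algebra} and~\eqref{gap} covers this whole range, including $(\nu,a)=(1/2,0)$.

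\begin{proof}[Proof of Theorem~\ref{Thm:SA}]
There are three steps.

\smallskip\noindent$\rhd$ \emph{The form domain.} The form $\Q_\lambda$ comes from the symmetric operator $\D\,w_\lambda^{-1}\D^*+1-\lambda-\nu/\rho$ on $\Test$, which is bounded from below by~\eqref{gap}. Such a form is closable, by Friedrichs' theorem~\cite[Theorem~X.23]{RS}. For $\lambda$, $\lambda'>-1$ and $\varphi\in\Test$, we have
\begin{equation}\label{difference}
\Q_\lambda(\varphi)-\Q_{\lambda'}(\varphi)=(\lambda'-\lambda)\int_{\R^2}\bigg(\frac{|\D^*\varphi|^2}{w_\lambda\,w_{\lambda'}}+|\varphi|^2\bigg)dx\,.
\end{equation}
As $w_\lambda/w_0$ lies between $1$ and $1+\lambda$, this integral is bounded above and below by positive multiples of $N(\varphi):=\|\D^*\varphi/w_0\|^2+\|\varphi\|^2$. Take $\lambda\in(-1,1)$ and $\lambda'=1$. Since $\Q_1(\varphi)\ge-\,2\,\|\varphi\|^2$ by~\eqref{gap}, there is a constant $C_\lambda>0$ such that
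\begin{equation}\label{N}
N(\varphi)\le C_\lambda\,\big(\Q_\lambda(\varphi)+2\,\|\varphi\|^2\big)\quad\forall\,\varphi\in\Test\,.
\end{equation}
By~\eqref{difference} and~\eqref{N}, the form norms $\big(\Q_\lambda+2\,\|\cdot\|^2\big)^{1/2}$ with $\lambda\in(-1,1)$ are all equivalent. The completion $\F\subset L^2(\R^2)$ of $\Test$ is therefore a Hilbert space which does not depend on $\lambda$. We still write $\Q_\lambda$ for the closed form. By~\eqref{N} again,
\[
J\varphi:=\big(\varphi\,,\,\D^*\varphi/w_\lambda\big)^\top
\]
defines a bounded operator $J:\F\to L^2(\R^2,\C^2)$, where $\D^*\varphi$ is taken in the sense of distributions.

\smallskip\noindent$\rhd$ \emph{The resolvent.} Let $-1<\lambda<\lambda_{\nu,a}$. By~\eqref{gap}, we may use $\Q_\lambda$ as the scalar product of $\F$. Let $J^*$ be the corresponding adjoint of $J$. For $\phi\in\Test$ and $\varphi\in\F$, we have by continuity
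\[
\Q_\lambda(\phi,\varphi)=\langle\D^*\phi,\D^*\varphi/w_\lambda\rangle+\langle(1-\lambda-\nu/\rho)\,\phi,\varphi\rangle\,.
\]
Given $g=(g_1,g_2)^\top\in L^2(\R^2,\C^2)$, consider the equation $(H_{\nu,a}-\lambda)\,\psi=g$ for $\psi=(\varphi,\chi)^\top$ in $\F\times L^2(\R^2)$. Its second line says that $\chi=(\D^*\varphi-g_2)/w_\lambda$. With this value of $\chi$, its first line says that
\[
\Q_\lambda(\phi,\varphi)=\langle\phi,g_1\rangle+\langle\D^*\phi/w_\lambda,g_2\rangle=\langle J\phi,g\rangle\quad\forall\,\phi\in\Test\,,
\]
that is, $\varphi=J^*g$. Hence $H_{\nu,a}-\lambda$ maps $\mathcal D_{\nu,a}$ bijectively onto $L^2(\R^2,\C^2)$, and
\begin{equation}\label{resolvent}
(H_{\nu,a}-\lambda)^{-1}=J\,J^*-\begin{pmatrix}0&0\\0&1/w_\lambda\end{pmatrix}.
\end{equation}
The right-hand side is bounded and self-adjoint. An injective self-adjoint operator has dense range and a self-adjoint inverse, so $H_{\nu,a}$ is self-adjoint on $\mathcal D_{\nu,a}$.

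\smallskip\noindent$\rhd$ \emph{The subcritical case.} If $\nu<c$, then~\eqref{Coulomb} shows that, for $\varphi\in\Test$,
\[
\Q_0(\varphi)\le\int_{\R^2}\Big(\frac\rho{\nu+\rho}\,|\D^*\varphi|^2+|\varphi|^2\Big)\,dx\le\Big(1+\frac\nu{2\,(c-\nu)}\Big)\,\Q_0(\varphi)\,.
\]
The norms of $\F$ and $X_a$ are thus equivalent on $\Test$. By Lemma~\ref{Lem:density}, $X_a$ is complete and contains $\Test$ as a dense subspace. Hence $\F=X_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GS}]
By~\eqref{resolvent}, $H_{\nu,a}$ has no spectrum in $(-1,\lambda_{\nu,a})$. From now on, let $\lambda=\lambda_{\nu,a}\in[0,1)$. The function $u_\star(\rho):=\rho^{\,c\cos\alpha}\,e^{-\rho\sin\alpha}$ is bounded and square integrable on $(0,\infty)$. Since $\mu\,(1+\lambda)=\sin\alpha$ and $\mu\,\nu=c\,(1-\cos\alpha)$, it solves
\begin{equation}\label{ODE}
u_\star'-\frac c\rho\,u_\star+\mu\,w_\lambda\,u_\star=0\,.
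\end{equation}
Set $\varphi_\star:=(2\pi\rho)^{-1/2}\,u_\star$ and $\chi_\star:=i\,\mu\,e^{i\theta}\varphi_\star$, as in~\cite[Proposition~4.1]{DEL}. By~\eqref{ODE} and~\eqref{algebra},
\[
\D^*\varphi_\star=w_\lambda\,\chi_\star\,,\qquad
\D\chi_\star=\frac\mu{\sqrt{2\pi\rho}}\,\Big(u_\star'+\frac c\rho\,u_\star\Big)=-\Big(1-\lambda-\frac\nu\rho\Big)\,\varphi_\star\,.
\]
So $\psi_\star:=(\varphi_\star,\chi_\star)^\top$ is a square integrable solution of $H_{\nu,a}\,\psi_\star=\lambda\,\psi_\star$. To see that it lies in $\mathcal D_{\nu,a}$, we have to check that $\varphi_\star\in\F$.

For a radial function $\varphi=(2\pi\rho)^{-1/2}\,u\in\Test$, expanding the square and using~\eqref{algebra} gives
\[
\Q_\lambda(\varphi)=\int_0^\infty\frac1{w_\lambda}\,\Big|u'-\frac c\rho\,u+\mu\,w_\lambda\,u\Big|^2\,d\rho\,.
\]
Take $f\in C_{\rm c}^\infty(\R)$ with $f(0)=1$, and let $\phi_\epsilon:=f(\epsilon\log\rho)\,\varphi_\star\in\Test$. As $\epsilon\to0$, we have $\phi_\epsilon\to\varphi_\star$ in $L^2(\R^2)$ by dominated convergence. By~\eqref{ODE} and $w_\lambda\ge\nu/\rho$,
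\[
\Q_\lambda(\phi_\epsilon)=\int_0^\infty\frac{\epsilon^2\,|f'(\epsilon\log\rho)|^2\,u_\star^2}{\rho^2\,w_\lambda}\,d\rho\le\frac\epsilon\nu\,\|u_\star\|_\infty^2\int_\R|f'|^2\,ds\longrightarrow0\,.
\]
Since $\Q_\lambda^{1/2}$ is a seminorm on $\Test$ by~\eqref{gap}, the family $(\phi_\epsilon)$ is Cauchy for the form norm. Hence $\varphi_\star\in\F$, in the critical case as well as in the subcritical one.

Finally, if $\lambda'>\lambda$, then~\eqref{difference} gives $\Q_{\lambda'}(\phi_\epsilon)\le\Q_\lambda(\phi_\epsilon)-(\lambda'-\lambda)\,\|\phi_\epsilon\|^2$, which is negative for small $\epsilon$.
\end{proof}

\appendix
\section{Appendix: a density result}\label{Sec:Appendix}

\begin{lem}\label{Lem:density}
If $0\le a<1/2$, then $X_a$ is complete and $\Test$ is dense in $X_a$.
\end{lem}

\begin{proof}
If $\varphi$ and $\D^*\varphi$ are in $L^2_{\rm loc}(\Omega)$ and $\zeta\in\Test$, then $\zeta\varphi$ and $(\partial_1+i\,\partial_2)(\zeta\varphi)$ are in $L^2(\R^2)$, so that $\zeta\varphi\in H^1(\R^2)$ by Plancherel's theorem. The condition $\varphi\in H^1_{\rm loc}(\Omega)$ in the definition of $X_a$ is thus automatic. Completeness follows, because $\D^*$ is continuous on distributions.

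Let $\varphi\in X_a$. If $\zeta\in C_{\rm c}^\infty(\R^2)$ equals $1$ near the origin, then $\zeta(\cdot/R)\,\varphi\to\varphi$ in $X_a$ as $R\to\infty$. Moreover,~\eqref{Fourier} remains valid for $\varphi\in X_a$, and is an orthogonal expansion in that space. It is therefore enough to approximate a single mode $\varphi=(2\pi\rho)^{-1/2}\,v(\log\rho)\,e^{i\ell\theta}$, where $v\in H^1_{\rm loc}(\R)$ vanishes on some half-line $(T,\infty)$. In that case
\begin{equation}\label{lognorm}
\|\varphi\|_{X_a}^2=\int_\R\bigg(\frac{|v'-k_\ell\,v|^2}{1+e^t}+e^t\,|v|^2\bigg)dt\,,
\end{equation}
and so $v'-k_\ell\,v\in L^2(\R)$. As $k_\ell\neq0$, the Fourier transform provides $\tilde v\in H^1(\R)$ with $\tilde v'-k_\ell\,\tilde v=v'-k_\ell\,v$. Then $v-\tilde v=A\,e^{k_\ell t}$ for some $A\in\C$.

If $\ell\ge0$, then $k_\ell>0$, and $A=0$ because $v-\tilde v\in L^2((T,\infty))$. If $\ell\le-1$, then $k_\ell\le-1/2$, and $A=0$ because $\int_{-\infty}^0e^t\,|v-\tilde v|^2\,dt<\infty$. In both cases $v\in H^1(\R)$. Hence $v$ is a limit in $H^1(\R)$ of functions in $C_{\rm c}^\infty((-\infty,T+1))$. By~\eqref{lognorm}, the corresponding elements of $\Test$ converge to $\varphi$ in $X_a$.
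\end{proof}

\end{document}
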